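\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[english]{babel}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Stable fractional phase transitions]{Classification of stable fractional phase transitions without improvement of flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cabr\'e, Cinti, and Serra proved that, for $s\in(0,1)$, stable solutions of $(-\Delta)^{s/2}u=u-u^3$ in $\R^n$ are 1D whenever the smooth stable $s$-minimal cones are flat in dimensions $3,\dots,n$. We give a short proof of this theorem that uses neither improvement of flatness nor density estimates.

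We test stability with the negative part of a directional derivative. The resulting inequality is linear in this negative part on one side and quadratic on the other. An elementary iteration then shows that a solution close to a half-space is exactly monotone in a given transversal direction. The same inequality yields the $BV$ estimate and excludes singular two-dimensional cones.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Phase transitions vs.\ nonlocal minimal cones}
Let $s\in(0,1)$ and $W(t)=\frac14(1-t^2)^2$. At large scales, the interfaces of solutions to the fractional Allen-Cahn equation
\begin{equation}\label{AC}
(-\Delta)^{s/2}u+W'(u)=0,\qquad |u|<1\quad\text{in }\R^n,
\end{equation}
are governed by the $s$-perimeter of Caffarelli, Roquejoffre, and Savin \cite{CRS},
\[
P_s(E,\Omega)=\frac12\iint_{(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)}\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+s}}\,dx\,dy.
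\]
See \cite{SV-gamma} for minimizers and \cite{MSW} for critical points. The stable version of De Giorgi's conjecture asks in which dimensions the stable solutions of \eqref{AC} depend on one variable only. Cabr\'e, Cinti, and Serra \cite{CCS} reduced this question to one about cones.

\begin{defi}\label{def-cone}
Let $\Sigma\subset\R^m$ be an open cone whose boundary is nonempty and of class $C^\infty$ away from $0$. We call $\Sigma$ a \emph{stable $s$-minimal cone in $\R^m\setminus\{0\}$} if
\[
\liminf_{t\to0}\,t^{-2}\big(P_s(\Psi_t(\Sigma),B_1)-P_s(\Sigma,B_1)\big)\ge0
\]
whenever $\Psi_t$ is the flow of a vector field in $C_c^\infty(B_1\setminus\{0\};\R^m)$.
\end{defi}

\subsection{Main result}
Our purpose is to give a simpler proof of the main theorem of \cite{CCS}.

\begin{thm}[\cite{CCS}]\label{main}
Let $n\ge3$ and $s\in(0,1)$. Assume that, for $3\le m\le n$, the boundary of every stable $s$-minimal cone in $\R^m\setminus\{0\}$ is a hyperplane.

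Then, every stable solution of \eqref{AC} has the form $u(x)=\phi(e\cdot x)$, where $e\in S^{n-1}$ and $\phi:\R\to(-1,1)$ is increasing.
\end{thm}

For $s$ close to $1$, the assumption was verified for $n=3$ in \cite{CCS-cones}, for $n=4$ in \cite{CDSV}, and for $n\le7$ in the recent preprint \cite{DSTV}. For $s$ close to $0$ and $n=3$, see \cite{Ts}. Our proof also covers the general double-well potentials allowed in \cite{CCS}; see Remark~\ref{otherW}.

\subsection{Earlier work and the new argument}
The proof in \cite{CCS} establishes a $BV$ estimate, controls the potential energy by a cube decomposition, and derives density estimates, which give Hausdorff convergence of the level sets of blow-downs. It then uses twice the improvement of flatness theory of Dipierro, Serra, and Valdinoci \cite{DSV}, itself the subject of a long paper. The first use is to show that limit interfaces are regular at flat points. The second is to pass from a flat blow-down to 1D symmetry. Caselli, Florit-Simon, and Serra \cite{CFS} extended the theorem to finite Morse index along the same general lines. Wang and Wang \cite{WW} recently proved, by Reifenberg methods, an improvement of flatness theorem for stationary $s$-minimal surfaces.

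The theories of \cite{DSV,WW} do not assume stability, and our point is that under stability they can be bypassed. If $v=\partial_eu$, one test function gives
\begin{equation}\label{key}
2\iint\frac{\psi(x)^2\,v_-(x)\,v_+(y)}{|x-y|^{n+s}}\,dx\,dy\le\iint\frac{(\psi(x)-\psi(y))^2\,v_-(x)\,v_-(y)}{|x-y|^{n+s}}\,dx\,dy
\end{equation}
for every cutoff $\psi$, where $v_\pm=\max\{\pm v,0\}$. The left side is linear in $v_-$ and the right side is quadratic. Hence, where $v_+$ has a definite mass, $v_-$ cannot be small without vanishing. This is Lemma~\ref{sign}, whose proof takes less than a page. It replaces both uses of \cite{DSV}, and it makes density estimates and Hausdorff convergence unnecessary. We know of no earlier occurrence of this lemma. Two further simplifications are that an algebraic identity replaces the cube decomposition, and that a count of disjoint balls disposes of two-dimensional cones.

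Several ideas are borrowed. The scheme of blow-down and Federer dimension reduction, within a class of limits of stable solutions, is that of \cite{CCS}; see also \cite{CRS,MSW}. The use of the product $v_+(x)v_-(y)$ to bound the total variation is due to Cinti, Serra, and Valdinoci \cite{CSV}, who built on \cite{SV-cones}, and it was adapted to semilinear equations in \cite{FS,GL,CCS}. Section~\ref{sec-BV} is an infinitesimal version of that argument. Testing stability with derivatives of the solution goes back to Sternberg and Zumbrun \cite{SZ}, and the test function of Section~\ref{sec-pot} appears, for the Laplacian, in \cite[Appendix~B]{CCS}. The left side of \eqref{key} is the analogue of the extra term in nonlocal De Giorgi inequalities \cite{CCV,Co}. Finally, deducing exact directional monotonicity from approximate monotonicity is a familiar strategy in the obstacle problem \cite{Caf}.

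\subsection{Definitions and quoted results}\label{sub-def}
From now on $n\ge2$, and $C$ denotes constants depending only on $n$ and $s$, with any further dependence shown by a subscript. Let $K(h)=|h|^{-n-s}$. In double integrals we write $K$ for $K(x-y)$ and omit $dx\,dy$. We set
\[
Lf(x)=\int\big(f(x)-f(y)\big)K\,dy,\qquad \langle f,g\rangle=\frac12\iint\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)K.
\]
Thus $L$ is a positive multiple of $(-\Delta)^{s/2}$. Since $s<1$, the integral $Lf$ converges absolutely when $f$ is bounded and Lipschitz.

\begin{defi}
For $\lambda>0$, let $\cS_\lambda$ be the set of solutions $u:\R^n\to(-1,1)$ of $Lu+\lambda W'(u)=0$ that are \emph{stable}, meaning that
\[
Q(\xi):=\langle\xi,\xi\rangle+\lambda\int W''(u)\,\xi^2\ge0
\]
for all compactly supported Lipschitz functions $\xi$. Let $\cS=\bigcup_{\lambda>0}\cS_\lambda$.
\end{defi}

Stable solutions of \eqref{AC} belong to $\cS$, and $u\in\cS_\lambda$ implies $u(x_0+r\,\cdot\,)\in\cS_{r^s\lambda}$. Bounded solutions are $C^2$, with bounded first and second derivatives \cite[Lemma 4.4]{CaSi}. In particular, $v=\partial_eu$ solves $Lv+\lambda W''(u)v=0$.

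Besides this and textbook facts on $BV$ functions \cite{Mag}, we quote two results. The first is the monotonicity formula. Let $\bar f(x,z)=(P_z*f)(x)$ be the Caffarelli-Silvestre extension \cite{CS} of a bounded function $f$, where $z>0$ and $P_z(x)=c\,z^s(|x|^2+z^2)^{-(n+s)/2}$ has integral $1$. Let $d=d(n,s)>0$ be the constant for which $Lf=-d\lim_{z\downarrow0}z^{1-s}\partial_z\bar f$. Denote by $B_r^+(x_0)\subset\R^{n+1}_+$ the half-ball centered at $(x_0,0)$, and for $u\in\cS_\lambda$ set
\begin{equation}\label{Phi}
\Phi_u(x_0,r)=r^{s-n}\Big(\frac d2\int_{B_r^+(x_0)}z^{1-s}|\nabla\bar u|^2+\lambda\int_{B_r(x_0)}W(u)\Big).
\end{equation}
By the Pohozaev identity of Cabr\'e and Cinti \cite[Proposition 3.2 and its proof]{CC}, which holds for all solutions, we have for $0<r<R$
\begin{equation}\label{mono}
\Phi_u(x_0,R)-\Phi_u(x_0,r)\ge d\int_{B_R^+(x_0)\setminus B_r^+(x_0)}z^{1-s}\rho^{s-n}(\partial_\rho\bar u)^2,
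\end{equation}
where $\rho$ is the distance to $(x_0,0)$.

The second is the regularity theorem for graphs \emph{already known to be Lipschitz}. It is needed only because the assumption of Theorem~\ref{main} concerns smooth cones. Let $\cF(p)=\int_p^\infty(1+\tau^2)^{-(n+s)/2}d\tau$.

\begin{thm}[Fall {\cite[Theorem 1.5]{Fall}}]\label{Fall}
Let $g:\R^{n-1}\to\R$ be Lipschitz, $B'\subset\R^{n-1}$ a ball, $k\ge0$ an integer, and $f\in C^{k,1}_{\rm loc}(B')$. Assume that, for all $\zeta\in C_c^\infty(B')$,
\begin{equation}\label{NMC}
-\iint\cF\Big(\frac{g(x')-g(y')}{|x'-y'|}\Big)\frac{\zeta(x')-\zeta(y')}{|x'-y'|^{n-1+s}}\,dx'dy'=\int f\zeta\,dx'.
\end{equation}

Then, $g\in C^{k+2}(B')$.
\end{thm}

In \cite{Fall} the left side of \eqref{NMC} is symmetrized in $x'$ and $y'$, and the fractional parameter is $(1+s)/2$.

\section{Intermediate results and organization of the paper}

None of the results in this section assumes anything about cones.

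\subsection{$BV$ and interaction estimates}
In Section~\ref{sec-BV} we prove \eqref{key} and deduce the following bounds, which are uniform in $\lambda$.

\begin{prop}\label{BV}
Let $u\in\cS$, $e\in S^{n-1}$, and $v=\partial_eu$.

Then, for every ball $B$ of radius $r$,
\begin{gather}
\int_B|\nabla u|\le Cr^{n-1},\label{BVest}\\
\iint_{B\times B}v_-(x)\,v_+(y)\,K\le Cr^{n-2-s}.\label{inter}
\end{gather}
\end{prop}

\subsection{Decay of the potential energy}
Section~\ref{sec-pot} contains the proof of the next estimate.

\begin{prop}\label{pot}
If $u\in\cS_\lambda$, then $\lambda\int_{B_1}W(u)\le C\lambda^{-(1-s)/2}$.
\end{prop}

\subsection{Convergence to cones}
Let $\cA$ be the set of $L^1_{\rm loc}$ limits of sequences $u_k\in\cS_{\lambda_k}$ with $\lambda_k\to\infty$. We call a sequence \emph{admissible} if it is of this type (convergent or not), or if all its terms belong to $\cA$.

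The class $\cA$ is invariant under rigid motions and dilations, and it is closed in $L^1_{\rm loc}$ by a diagonal argument. Its elements satisfy \eqref{BVest}, and by Proposition~\ref{pot} they have the form $w=\chi_E-\chi_{E^c}$. By $BV$ compactness, every admissible sequence has a subsequence converging in $L^1_{\rm loc}$ to an element of $\cA$. We call $w$ a \emph{cone} if it is homogeneous of degree $0$, and a \emph{half-space} if $w(x)=\sgn(e\cdot x)$ for some $e\in S^{n-1}$. In Section~\ref{sec-conv} we prove:

\begin{prop}\label{cones}
{\rm(i)} If $u\in\cS$, then $u(R_k\,\cdot\,)$ converges in $L^1_{\rm loc}$ to a nonconstant cone in $\cA$, for some $R_k\to\infty$.

{\rm(ii)} If $w\in\cA$ and $p\in\spt|\nabla w|$, then $w(p+r_k\,\cdot\,)$ converges in $L^1_{\rm loc}$ to a nonconstant cone in $\cA$, for some $r_k\to0$.
\end{prop}

\subsection{Flatness implies monotonicity}
The main new step is the following theorem, proved in Section~\ref{sec-mon}.

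\begin{thm}\label{flat}
Let $(u_k)$ be an admissible sequence converging in $L^1_{\rm loc}$ to $\sgn x_n$, and let $e\cdot e_n>0$.

Then, $\partial_eu_k\ge0$ in $B_1$ for all large $k$.
\end{thm}

Section~\ref{sec-class} combines these results to prove Theorem~\ref{main}.

\section{$BV$ and interaction estimates}\label{sec-BV}

Given $\psi\in C_c^\infty(\R^n)$, we write $\Gamma(x,y)=(\psi(x)-\psi(y))^2K(x-y)$.

\begin{lem}\label{stab}
Let $u\in\cS$, $v=\partial_eu$, and $\psi\in C_c^\infty(\R^n)$.

Then, \eqref{key} holds, and
\begin{equation}\label{key2}
4\iint\psi(x)\psi(y)\,v_-(x)\,v_+(y)\,K\le\iint v(x)\,v(y)\,\Gamma.
\end{equation}
\end{lem}

\begin{proof}
For $f$ bounded and Lipschitz, the identity $(pa-qb)^2=(a-b)(p^2a-q^2b)+ab(p-q)^2$ gives
\[
Q(\psi f)=\int\psi^2f\,\big(Lf+\lambda W''(u)f\big)+\frac12\iint f(x)f(y)\,\Gamma.
\]
Take $f=v_-=v_+-v$. At a point $x$ where $v(x)<0$, the linearized equation yields
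\[
Lf(x)+\lambda W''(u(x))f(x)=Lv_+(x)=-\int v_+(y)\,K\,dy.
\]
Hence $Q(\psi v_-)\ge0$ is exactly \eqref{key}.

Now write \eqref{key} for $-v$, exchange $x$ and $y$ in it, and add the result to \eqref{key}. We obtain
\[
2\iint\big(\psi(x)^2+\psi(y)^2\big)v_-(x)v_+(y)K\le\iint v(x)v(y)\,\Gamma+2\iint v_-(x)v_+(y)\,\Gamma.
\]
Moving the last term to the left gives \eqref{key2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{BV}]
By the invariances of $\cS$, we may take $B=B_1$. Let
\[
M=\sup_{x_0\in\R^n}\int_{B_1(x_0)}|\nabla u|,
\]
which is finite since $u$ is Lipschitz. Integrating $\nabla u$ along segments and using $|u|<1$, we have
\begin{equation}\label{transl}
\int_{B_R}|u(x+h)-u(x)|\,dx\le C_R\min\{M|h|,1\}\qquad\text{for all }h\in\R^n.
\end{equation}

Fix $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ in $B_1$. For $j\le2$, the derivatives of $\Gamma$ of order $j$ are bounded by $C\min\{|x-y|,1\}^{2-j}K$, and they vanish unless $x$ or $y$ lies in $B_2$. Since $\partial_e^x\partial_e^y(u(x)-u(y))^2=-2v(x)v(y)$, two integrations by parts give
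\[
\iint v(x)v(y)\,\Gamma=-\frac12\iint(u(x)-u(y))^2\,\partial_e^x\partial_e^y\Gamma\le C\iint_{B_2\times\R^n}|u(x)-u(y)|\,K.
\]
Here the boundary terms on $\{|x-y|=\varepsilon\}$ are $O(\varepsilon^{2-s})$, and those at infinity vanish. By \eqref{key2} and \eqref{transl},
\begin{equation}\label{interM}
\iint_{B_1\times B_1}v_-(x)v_+(y)\,K\le C\int\min\{M|h|,1\}K(h)\,dh=CM^s.
\end{equation}

Let $a_\pm=\int_{B_1}v_\pm$. Then $a_+a_-\le CM^s$ by \eqref{interM}, and $|a_+-a_-|\le C$ by the divergence theorem. Therefore
\[
\Big(\int_{B_1}|v|\Big)^2=(a_+-a_-)^2+4a_+a_-\le C(1+M^s).
\]
This holds for every direction $e$ and every translate of $u$, so $M^2\le C(1+M^s)$. Thus $M\le C$, and \eqref{inter} follows from \eqref{interM}.
\end{proof}

\section{Decay of the potential energy}\label{sec-pot}

\begin{proof}[Proof of Proposition \ref{pot}]
We use the identity
\begin{equation}\label{alg}
4W(t)=-W''(t)(1-t^2)^2+3W'(t)^2.
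\end{equation}
With $\psi$ as in the previous proof, let $\xi=(1-u^2)\psi$ and $\zeta=W'(u)\psi^2$. Evaluate \eqref{alg} at $t=u$, multiply by $\lambda\psi^2$, and integrate. Stability for the first term and the equation for the second give
\[
4\lambda\int_{B_1}W(u)\le\langle\xi,\xi\rangle-3\langle u,\zeta\rangle\le C\iint\big(|\xi(x)-\xi(y)|+|\zeta(x)-\zeta(y)|\big)K.
\]
Both $f=\xi$ and $f=\zeta$ satisfy $|f|\le(1-u^2)\chi_{B_2}$ and, by \eqref{BVest}, $\|\nabla f\|_{L^1}\le C$. Hence
\[
\iint|f(x)-f(y)|\,K\le\int\min\{2\|f\|_{L^1},C|h|\}\,K(h)\,dh\le C\|f\|_{L^1}^{1-s},
\]
and the Cauchy-Schwarz inequality leads to
\begin{equation}\label{self}
\lambda\int_{B_1}W(u)\le C\Big(\int_{B_2}W(u)\Big)^{(1-s)/2}.
\end{equation}
The right side is at most $C$. Applying this to translates of $u$, we get $\int_{B_2}W(u)\le C/\lambda$, and we insert this bound back into \eqref{self}.
\end{proof}

\begin{rem}\label{otherW}
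Let $W\in C^3([-1,1])$ be positive in $(-1,1)$, with $W(\pm1)=W'(\pm1)=0$ and $W''(\pm1)>0$. Suppose it has a single interior critical point $t_0$, and that $W''(t_0)<0$. Then \eqref{alg} can be replaced by
\[
W(t)\le-A\,W''(t)(1-t^2)^2+A'\,W'(t)^2.
\]
Indeed, a large $A$ makes this true near $t_0$, and then a large $A'$ makes it true elsewhere, because there $|W'|\ge c(1-t^2)$. Since also $|W'|\le C_W(1-t^2)$ and $W$ is comparable to $(1-t^2)^2$, the proof above still works. The explicit form of $W$ is used nowhere else, so Theorem~\ref{main} holds for these potentials.
\end{rem}

\section{Convergence to cones}\label{sec-conv}

For $w\in\cA$, we define $\Phi_w$ by \eqref{Phi} without the potential term.

\begin{lem}\label{strong}
Let $(u_k)$ be an admissible sequence converging in $L^1_{\rm loc}$ to $w$, and let $f_k=u_k-w$.

Then, for every $R>0$,
\begin{equation}\label{conv}
\iint_{B_R\times\R^n}|f_k(x)-f_k(y)|\,K\to0\qquad\text{and}\qquad\int_{B_R^+}z^{1-s}|\nabla\bar f_k|^2\to0.
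\end{equation}
Moreover, $\Phi_{u_k}\to\Phi_w<\infty$ pointwise, and \eqref{mono} holds for every element of $\cA$.
\end{lem}

\begin{proof}
The functions $\omega_k(h)=\int_{B_R}|f_k(x+h)-f_k(x)|\,dx$ tend to $0$ pointwise, and $\omega_k(h)\le C_R\min\{|h|,1\}$ by \eqref{transl} and \eqref{BVest}. Dominated convergence gives the first limit.

For the second, note that the full gradient of $P_z(x)$ is bounded by $CP_z(x)/z$ and has integral zero in $x$. Hence
\[
|\nabla\bar f_k(x,z)|\le\frac Cz\int|f_k(x+zh)-f_k(x)|\,P_1(h)\,dh.
\]
Fix $\sigma$ with $s/2<\sigma<\min\{s,1/2\}$. By Minkowski's inequality and $|f_k|\le2$,
\[
\|\nabla\bar f_k(\cdot,z)\|_{L^2(B_R)}\le\frac Cz\int\omega_k(zh)^{1/2}P_1(h)\,dh\le\frac{C_R}{z}\int|zh|^\sigma P_1(h)\,dh\le C_Rz^{\sigma-1}.
\]
The second expression tends to $0$ for each $z$, and $z^{1-s}z^{2\sigma-2}$ is integrable near $0$. So dominated convergence applies again.

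The same bound with $w$ in place of $f_k$ shows that $\Phi_w<\infty$. The remaining assertions follow from \eqref{conv} and Proposition~\ref{pot}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cones}]
In both cases the rescalings form an admissible sequence, so a subsequence converges to some $w_0\in\cA$. By scaling, monotonicity, and Lemma~\ref{strong}, $\Phi_{w_0}(0,\cdot)$ is constant. Its value is $\lim_{R\to\infty}\Phi_u(0,R)$ in case (i), and $\Theta(p):=\lim_{r\to0}\Phi_w(p,r)$ in case (ii). By \eqref{mono}, $\bar w_0$ is homogeneous of degree $0$, and thus so is $w_0$.

To see that $w_0$ is not constant, we check that this value is positive. In case (i) it is at least $\Phi_u(0,1)$, which is positive since $W(u)>0$. In case (ii), $\Theta$ is upper semicontinuous, being an infimum of continuous functions. At a point of the reduced boundary of $\{w=1\}$ the blow-ups converge to a half-space, so $\Theta$ equals $\Theta_0:=\Phi_{\sgn x_n}(0,1)>0$ there. Such points are dense in $\spt|\nabla w|$; see \cite[Chapter 15]{Mag} for these two facts. Hence $\Theta(p)\ge\Theta_0$.
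\end{proof}

The interaction estimate also prevents cancellations in the limit of the derivatives.

\begin{lem}\label{strict}
Let $u_k\in\cS_{\lambda_k}$, with $\lambda_k\to\infty$, converge in $L^1_{\rm loc}$ to $w$, and let $e\in S^{n-1}$.

Then, $(\partial_eu_k)_\pm$ converge weakly$^*$ as measures to $\mu_\pm:=(\partial_ew)_\pm$, and for all $R>0$
\begin{equation}\label{interw}
\iint_{B_R\times B_R}K\,d\mu_-(x)\,d\mu_+(y)\le CR^{n-2-s}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{BVest}, any subsequence has a further one along which $(\partial_eu_k)_\pm$ converge to measures $\mu_\pm\ge0$ with $\mu_+-\mu_-=\partial_ew$. With $K(0)=+\infty$ the kernel is lower semicontinuous, so \eqref{inter} gives \eqref{interw} for these measures. It remains to show that $\nu=\min\{\mu_+,\mu_-\}$ vanishes. For $r<R$, split $B_R$ into at most $C_Rr^{-n}$ Borel sets $A_i$ of diameter at most $r$. Then
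\[
\nu(B_R)^2\le C_Rr^{-n}\sum_i\nu(A_i)^2\le C_Rr^s\iint_{B_R\times B_R}K\,d\nu\,d\nu\le C_Rr^s,
\]
and we let $r\to0$.
\end{proof}

\section{Flatness implies monotonicity}\label{sec-mon}

\begin{lem}\label{sign}
For every $a>0$ there exists $\delta>0$, depending only on $a$, $n$, and $s$, with the following property. Let $u\in\cS$ and $e\in S^{n-1}$, and assume that $v=\partial_eu$ satisfies
\[
\int_{B_1}v_+\ge a\qquad\text{and}\qquad\int_{\R^n}\frac{v_-(y)}{(1+|y|)^{n+s}}\,dy\le\delta.
\]

Then, $v\ge0$ in $B_1$.
\end{lem}

\begin{proof}
Fix $x_0\in B_1$, and set
\[
N(r)=\int_{B_r(x_0)}v_-,\qquad T(r)=\int_{\R^n\setminus B_r(x_0)}v_-(y)K(y-x_0)\,dy,\qquad\theta=\frac{1-s}{n-1}.
\]

\smallskip
\emph{Step 1.} We claim that
\begin{equation}\label{iter}
a\,N(r/4)\le C\,N(r)\big(r^{-2}N(r)^\theta+T(r)\big)\qquad\text{for }0<r\le1.
\end{equation}
We may assume $N(r)>0$. Apply \eqref{key} with $\psi\in C_c^\infty(B_{r/2}(x_0))$ such that $0\le\psi\le1$, $\psi=1$ in $B_{r/4}(x_0)$, and $|\nabla\psi|\le C/r$. Keeping only $y\in B_1$, we see that the left side is at least $3^{-n-s}a\,N(r/4)$. By symmetry, the right side is at most
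\[
C\int_{B_{r/2}(x_0)}v_-(x)\Big(r^{-2}\int_{B_r(x_0)}\frac{v_-(y)}{|x-y|^{n-2+s}}\,dy+T(r)\Big)\,dx.
\]
Split the inner integral at $|x-y|=\ell$, and use \eqref{BVest} on dyadic annuli for the part $|x-y|<\ell$. This bounds it by $C\ell^{1-s}+\ell^{2-n-s}N(r)$. The choice $\ell^{n-1}=N(r)$ gives \eqref{iter}.

\smallskip
\emph{Step 2.} Let $\beta=2/\theta$. Then $\beta>n+s$, because $(n+s)(1-s)<n\le2(n-1)$. By assumption, $N(1)+T(1)\le\varepsilon:=3^{n+s}\delta$. We show by induction that, if $\delta$ is small,
\begin{equation}\label{decay}
N(4^{-j})\le\varepsilon\,4^{-j\beta}\qquad\text{for all }j\ge0.
\end{equation}
Suppose this holds up to $j$, and let $r=4^{-j}$. Then $r^{-2}N(r)^\theta\le\varepsilon^\theta$ and
\[
T(r)\le T(1)+\sum_{0\le i<j}4^{(i+1)(n+s)}N(4^{-i})\le C\varepsilon.
\]
Thus \eqref{iter} gives $N(r/4)\le Ca^{-1}(\varepsilon^\theta+\varepsilon)N(r)$. For small $\delta$, independently of $j$, this is at most $4^{-\beta}N(r)$, and \eqref{decay} follows.

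Since $\beta>n$ and $v$ is continuous, \eqref{decay} forces $v_-(x_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
We may assume $|e|=1$. Consider first the case $u_k\in\cS_{\lambda_k}$, and let $v_k=\partial_eu_k$. The measure $\partial_e\sgn x_n$ is nonnegative and gives positive mass to $B_1$. By Lemma~\ref{strict}, $\liminf_k\int_{B_1}(v_k)_+>0$ and $\int_{B_R}(v_k)_-\to0$ for every $R$. Also, by \eqref{BVest},
\[
\int_{\R^n\setminus B_R}\frac{|v_k(y)|}{(1+|y|)^{n+s}}\,dy\le CR^{-1-s}.
\]
Hence Lemma~\ref{sign} applies for large $k$.

Now let $u_k\in\cA$, and suppose that the conclusion fails along a subsequence. The condition $\partial_ef\ge0$ in $B_1$ is closed in $L^1_{\rm loc}$. So, along this subsequence, there are $\tilde u_k\in\cS_{\lambda_k}$ that also violate it, with $\lambda_k>k$ and $\|\tilde u_k-u_k\|_{L^1(B_k)}<1/k$. This contradicts the first case.
\end{proof}

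\section{Proof of the classification result}\label{sec-class}

We need three lemmas on the class $\cA$. The first one deals with two-dimensional cones, on which Theorem~\ref{main} makes no assumption.

\begin{lem}\label{2D}
A nonconstant cone $w\in\cA$ that depends on at most two variables is a half-space.
\end{lem}

\begin{proof}
Fix $e\in S^{n-1}$ and $r>0$, and let $\mu_\pm=(\partial_ew)_\pm$. These measures are invariant along an $(n-2)$-dimensional subspace. For $R\ge2r$, the ball $B_R$ contains at least $c_rR^{n-2}$ disjoint translates of $B_r$ along this subspace. Hence \eqref{interw} gives
\[
R^{n-2}\mu_-(B_r)\,\mu_+(B_r)\le C_rR^{n-2-s}.
\]
Letting $R\to\infty$, and since $r$ is arbitrary, we find that $\partial_ew$ has a sign in $\R^n$, for every $e$.

Let $b\in\R^n$ be the integral of $\exp(-|x|)$ with respect to the measure $\nabla w$. If $e\perp b$, then $\exp(-|x|)\,\partial_ew$ has a sign and zero integral, so $\partial_ew=0$. Thus $w$ depends on one variable. Being a nonconstant cone with values $\pm1$, it is a half-space.
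\end{proof}

The second lemma transfers stability to the limits and to their cross-sections.

\begin{lem}\label{limstable}
Let $w\in\cA$ depend only on $x'=(x_1,\dots,x_m)$, where $1\le m\le n$, and write $w=\chi_\Sigma(x')-\chi_{\Sigma^c}(x')$ with $\Sigma\subset\R^m$. Let $B\subset\R^m$ be a ball, and let $\Psi_t$ be the flow of a vector field in $C_c^\infty(B;\R^m)$.

Then, $t\mapsto P_s(\Psi_t(\Sigma),B)$ is $C^2$. At $t=0$, its first derivative vanishes and its second derivative is nonnegative.
\end{lem}

\begin{proof}
For a field $X\in C_c^\infty(\R^n;\R^n)$ with flow $\Psi_t$, set $J_t=\det D\Psi_t$ and
\[
K_t(x,y)=K\big(\Psi_t(x)-\Psi_t(y)\big)J_t(x)J_t(y).
\]
Let $j=1,2$ and $|t|\le1$. The maps $\Psi_t$ are bi-Lipschitz and $\partial_t^j\Psi_t$ are Lipschitz, so $|\partial_t^jK_t|\le C_XK$, where $C_X$ depends only on a bound for $\|X\|_{C^2}$. Also, $\partial_t^jK_t=0$ unless $x$ or $y$ lies in $\spt X$. Define
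\[
\cV_j(f,X)=\iint(f(x)-f(y))^2\,\partial_t^jK_t\big|_{t=0},
\]
and likewise in $\R^m$ with the kernel $|h'|^{-m-s}$. Let $\tilde w=\chi_\Sigma-\chi_{\Sigma^c}$, a bounded function in $BV_{\rm loc}(\R^m)$. A change of variables shows that, for the flow of $\tilde X\in C_c^\infty(B;\R^m)$, the function in the statement is $C^2$ and has $j$-th derivative $\frac18\cV_j(\tilde w,\tilde X)$ at $0$. So we must show that $\cV_1=0$ and $\cV_2\ge0$.

\smallskip
\emph{Step 1: $m=n$.} Let $u\in\cS_\lambda$ and $\xi_t=u\circ\Psi_t^{-1}-u$, so that $\|\xi_t\|_{L^\infty}=O(|t|)$. By the equation and stability, the change in energy satisfies
\[
\langle u,\xi_t\rangle+\tfrac12\langle\xi_t,\xi_t\rangle+\lambda\int\big(W(u+\xi_t)-W(u)\big)=\tfrac12Q(\xi_t)+O(|t|^3)\ge-O(|t|^3).
\]
After a change of variables, the left side equals
\[
\frac14\iint(u(x)-u(y))^2(K_t-K)+\lambda\int W(u)(J_t-1).
\]
Hence $\frac14\cV_j(u,X)+\lambda\int W(u)\,\partial_t^jJ_t|_{t=0}$ is zero for $j=1$ and nonnegative for $j=2$. Along a sequence converging to $w$, the second term tends to $0$ by Proposition~\ref{pot}, and the first one converges by \eqref{conv}. Thus $\cV_1(w,X)=0$ and $\cV_2(w,X)\ge0$.

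\smallskip
\emph{Step 2: $m<n$.} Write $x=(x',x'')$, fix a nonzero $\eta\in C_c^\infty(\R^{n-m})$ with $\eta\ge0$, and let $X_R(x)=\eta(x''/R)(\tilde X(x'),0)$ for $R\ge1$. These fields are bounded in $C^2$. Their flows are $(\tilde\Psi_{t\eta(x''/R)}(x'),x'')$, where $\tilde\Psi_t$ is the flow of $\tilde X$, with Jacobian $\tilde J_t$.

In $\cV_j(w,X_R)$, substitute $x''=Rq$ and $y''=Rq+h$. As $R\to\infty$, the kernel $\partial_t^jK_t|_{t=0}$ converges pointwise in $(x',y',q,h)$ to
\[
\eta(q)^j\,\partial_t^j\big|_{t=0}\Big(K\big(\tilde\Psi_t(x')-\tilde\Psi_t(y'),h\big)\tilde J_t(x')\tilde J_t(y')\Big).
\]
It is bounded by a constant times $K(x'-y',h)$, and it vanishes unless $(x',q)$ or $(y',q+h/R)$ lies in $\spt\tilde X\times\spt\eta$. Therefore the region $|h|>A$ contributes $O(A^{-s})$ to $R^{m-n}\cV_j(w,X_R)$, uniformly in $R$. On the region $|h|\le A$ the variable $q$ stays bounded and dominated convergence applies, because $\int K(h',h)\,dh=c|h'|^{-m-s}$ with $c>0$. We conclude that
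\[
\lim_{R\to\infty}R^{m-n}\cV_j(w,X_R)=c\Big(\int\eta^j\Big)\cV_j(\tilde w,\tilde X),
\]
and Step 1 finishes the proof.
\end{proof}

The third lemma gives regularity at flat points.

\begin{lem}\label{smooth}
Let $w=\chi_E-\chi_{E^c}\in\cA$, and assume that $w(p+r_k\,\cdot\,)\to\sgn x_n$ in $L^1_{\rm loc}$ for some $r_k\to0$.

Then, near $p$ and up to a null set, $E$ is the epigraph of a $C^\infty$ function.
\end{lem}

\begin{proof}
Take $p=0$, and write now $x=(x',x_n)$. Apply Theorem~\ref{flat} to the directions $e_n\pm e_i$, $i<n$. It shows that, near $0$, $w$ is nondecreasing along every vector of the cone $\{|h_1|+\dots+|h_{n-1}|<h_n\}$. Moreover, $w$ is not constant in any neighborhood of $0$. Hence $E$ agrees a.e.\ in some ball $B=B_r$ with $F=\{x_n>g(x')\}$, where $g:\R^{n-1}\to\R$ is Lipschitz and $g(0)=0$.

It remains to write the equation for $g$. Let $B'\subset\R^{n-1}$ be a ball centered at $0$ over which the graph of $g$ is compactly contained in $B$. Given $\zeta\in C_c^\infty(B')$, choose a vertical field $X\in C_c^\infty(B;\R^n)$ that vanishes where $\zeta(x')=0$ and equals $\zeta(x')e_n$ near that piece of graph. For small $t$, the set $\Psi_t(E)$ agrees with $F_t=\{x_n>g+t\zeta\}$ in $B$, and with $E$ outside $B$. Therefore
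\[
P_s(\Psi_t(E),B)=P_s(F_t,B)+\int_{B\cap F_t}V+\text{const},\qquad V(x)=2\int_{B^c}(\chi_F-\chi_E)(y)\,K\,dy,
\]
and $V$ is smooth in $B$. By Lemma~\ref{limstable},
\begin{equation}\label{EL}
\frac{d}{dt}\Big|_{t=0}P_s(F_t,B)=\int V(x',g(x'))\,\zeta(x')\,dx'.
\end{equation}

To compute the left side, integrate first in $x_n$ and $y_n$. With $\ell=|x'-y'|$, the half-lines $\{x_n>\alpha\}$ over $x'$ and $\{y_n<\beta\}$ over $y'$ interact by a finite amount $I(\ell,\alpha-\beta)$, and
\[
\partial_\tau I(\ell,\tau)=-\ell^{1-n-s}\cF(\tau/\ell).
\]
Since $\cF$ is bounded and $|\zeta(x')-\zeta(y')|\,\ell^{1-n-s}$ is integrable, we may differentiate under the integral sign. Thus \eqref{EL} is \eqref{NMC} with $f=V(\cdot,g)$. If $g\in C^{k,1}_{\rm loc}(B')$, then $f\in C^{k,1}_{\rm loc}(B')$, and Theorem~\ref{Fall} gives $g\in C^{k+2}(B')$. By induction from $k=0$, $g$ is smooth in $B'$.
\end{proof}

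\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} We show that every nonconstant cone in $\cA$ is a half-space. Otherwise, choose a counterexample $w$ that depends, after a rotation, on the smallest possible number $m$ of variables. By Lemma~\ref{2D}, $m\ge3$. Write $w(x)=\tilde w(x')$ with $x'\in\R^m$, and let $\Sigma\subset\R^m$ be the largest open set in which $\tilde w=1$ a.e.

Let $p'\in\spt|\nabla\tilde w|\setminus\{0\}$ and $p=(p',0)$. By Proposition~\ref{cones}, a sequence $w_k=w(p+r_k\,\cdot\,)$ converges to a nonconstant cone $w_0\in\cA$. Since $w$ is homogeneous, $(p+r_kx)\cdot\nabla w_k=0$, and hence $p\cdot\nabla w_0=0$. So $w_0$ depends on at most $m-1$ variables, and it is a half-space by the minimality of $m$. By Lemma~\ref{smooth}, $\{w=1\}$ is a smooth domain near $p$, and thus $\Sigma$ is a smooth domain near $p'$.

It follows that $\tilde w=\chi_\Sigma-\chi_{\Sigma^c}$ a.e., and that $\partial\Sigma=\spt|\nabla\tilde w|$ is nonempty and smooth away from $0$. By Lemma~\ref{limstable}, $\Sigma$ is a stable $s$-minimal cone in $\R^m\setminus\{0\}$. By assumption, $\partial\Sigma$ is a hyperplane. Hence $w$ is a half-space, a contradiction.

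\smallskip
\emph{Step 2.} Let $u$ be a stable solution of \eqref{AC}. By Proposition~\ref{cones} and Step 1, after a rotation we have $u(R_k\,\cdot\,)\to\sgn x_n$ in $L^1_{\rm loc}$ for some $R_k\to\infty$. If $e\cdot e_n>0$, Theorem~\ref{flat} gives $\partial_eu\ge0$ in $B_{R_k}$ for all large $k$, and hence in $\R^n$. By continuity in $e$, this also holds when $e\cdot e_n=0$, and then for $-e$ as well. Therefore $u=\phi(x_n)$, with $\phi$ nondecreasing and nonconstant.

Finally, if $v=\partial_{x_n}u\ge0$ vanished at a point $x$, the linearized equation would give $0=Lv(x)=-\int v(y)K\,dy$, and so $v\equiv0$. Thus $\phi'>0$.
\end{proof}

\end{document}
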